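\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ko}{\Bbbk}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\br}{\widetilde{\beta}}
\newcommand{\Pih}{\widehat{\Pi}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{stm}[lemma]{Statement}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{con}[lemma]{Construction}

\begin{document}

\title[Manifolds in simplicial polytopes]{Betti numbers of manifolds in
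simplicial polytopes and the conjectures of K\"uhnel and Sparla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected $2k$-manifold which is a subcomplex of the
boundary of a simplicial $d$-polytope $P$. K\"uhnel conjectured a
Heawood-type bound on the Euler characteristic of $M$ in terms of the face
numbers of $P$. Sparla conjectured the same bound for centrally symmetric
triangulations, where $P$ is the cross-polytope. We prove Sparla's
inequality for all $k$ and any number of vertices, in a stronger form
which bounds the total Betti number. For arbitrary $P$ we prove K\"uhnel's
conjecture when $k\leqslant 2$ or $d\geqslant 3k+2$, and disprove it for
every $k\geqslant 3$. Counterexamples exist up to $d=3k-O(\log k)$, so the
threshold is asymptotically sharp. The proofs use Ayzenberg's duality
between a sheaf and a cosheaf of ideals in an exterior algebra, which was
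introduced to compute the homology of torus spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

Let $P$ be a simplicial $d$-polytope and let $M\subset\dd P$ be a
subcomplex which is a closed connected combinatorial manifold of dimension
$2k$, where $d\geqslant 2k+2$. A polytope with few faces should leave
little room for the topology of $M$. This suggests

\begin{problem}\label{problemMain}
Bound the topological invariants of $M$ by the face numbers of $P$.
\end{problem}

For a surface through all vertices of $P$, Euler's formula gives the
Heawood-type inequality $3(2-\chi(M))\leqslant f_1(P)-3f_0(P)+6$. For
general $k$ and a simplicial complex $K$ put
\begin{equation}\label{eqG}
G(K)=\sum_{i=0}^{k+1}(-1)^{k+1-i}\binom{2k+2-i}{k+1}f_{i-1}(K).
\end{equation}
K\"uhnel \cite[Ch.~4]{Ku} conjectured that, if $M$ contains all vertices
of $P$, then
\begin{equation}\label{eqKuhnel}
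(-1)^k\binom{2k+1}{k}(\chi(M)-2)\leqslant G(\dd P),
\end{equation}
with equality exactly when $M$ is \emph{$k$-Hamiltonian}, that is,
contains all $k$-faces of $P$. A centrally symmetric triangulation with
$2d$ vertices is a subcomplex of the $d$-dimensional cross-polytope. For
such triangulations Sparla \cite{Sp} conjectured the corresponding bound
\begin{equation}\label{eqSparla}
(-1)^k\binom{2k+1}{k}(\chi(M)-2)\leqslant 4^{k+1}\binom{(d-1)/2}{k+1},
\end{equation}
with the same description of equality.

The following cases are known. Novik and Swartz \cite{NS} proved
\eqref{eqKuhnel} when $P$ is a simplex. For a fixed manifold, Swartz
\cite{Sw} confirmed it for polytopes with sufficiently many vertices.
Inequality \eqref{eqSparla} was proved by Sparla \cite{Sp} for $k=2$ and
by Novik \cite{No} for $d\geqslant 3k+2$. Klee and Novik \cite{KN} showed
that Sparla's description of equality fails for $d=2k+2$. They left the
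inequality open for $d<3k+2$, and to our knowledge it has remained open.

In this paper we settle both conjectures.
\begin{itemize}
\item Inequality \eqref{eqSparla} always holds, even with the total Betti
number in place of the Euler characteristic. The description of equality
is correct for all $d\neq 2k+2$ (Theorem~\ref{thmSparla}).
\item K\"uhnel's conjecture holds if $k\leqslant 2$ or $d\geqslant 3k+2$
(Theorem~\ref{thmKuhnelTrue}).
\item Inequality \eqref{eqKuhnel} fails for every $k\geqslant 3$ when
$d=2k+2$, and also when $2k+2\leqslant d\leqslant 3k+2-3\log_2(k+1)$
(Theorem~\ref{thmKuhnelFalse}). Our smallest counterexample is a
$21$-vertex $S^1\times S^5$ in an $8$-polytope.
\end{itemize}
The positive results follow from a weighted inequality for the Betti
numbers of $M$ (Theorem~\ref{thmWeighted}). It holds for every $P$, and is
our answer to Problem~\ref{problemMain}.

The method comes from toric topology. In \cite{Ay} Ayzenberg attaches to a
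characteristic map two families of ideals in an exterior algebra: a sheaf
$\I$ generated by linear forms, and a cosheaf $\Pih$ generated by their
products. A Taylor-type resolution shows that they are dual on a Buchsbaum
complex. Since $\Pih$ vanishes on large simplices for degree reasons, most
of the homology of a torus space comes from that of the orbit space. We
use this mechanism with a torus of rank $\dim M+2$, one more than the rank
which gives a torus manifold. The duality then becomes a three-term exact
sequence, which places the homology of $M$ between two complementary
degrees of a quotient of its face ring (Proposition~\ref{propDuality}).

Several other ingredients are borrowed. Cycles with exterior coefficients
describe stresses in the work of Lee \cite{Lee} and Tay--Whiteley
\cite{TW}, and were recently used by Adiprasito and Hakavuori \cite{AH}.
We quote the Lefschetz theorem for spheres in characteristic two. Socle
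estimates of the kind we derive from the duality were obtained through
local cohomology by Novik--Swartz \cite{NS,NS2} and Murai--Nevo \cite{MN}.
The plan of combining such estimates with a growth bound goes back to
\cite{No,NS}. The step which takes us beyond these papers is to measure
growth inside the face ring of the ambient sphere, modulo $2k+2$ general
linear forms.

Sections \ref{secPrelim} and \ref{secCosheaf} fix the notation and
introduce the cosheaf. Section \ref{secMain} states the Key lemma and the
theorems, and reduces Theorems \ref{thmSparla} and \ref{thmKuhnelTrue} to
Theorem~\ref{thmWeighted}. The Key lemma is proved in section
\ref{secDuality} and Theorem~\ref{thmWeighted} in section \ref{secGrowth}.
The counterexamples are constructed in section \ref{secExamples}.

\section{Preliminary constructions}\label{secPrelim}

\subsection{Simplicial complexes}
Throughout, $k\geqslant 1$ is fixed, $n=2k+2$, and $\ko$ is the algebraic
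closure of $\Ft$. All homology has coefficients in $\ko$, so no
orientations or incidence signs are needed. We write $\beta_i$ and $\br_i$
for the ordinary and reduced Betti numbers, and $\beta=\sum_i\beta_i$.

Complexes are finite and contain the empty face. The number of
$i$-dimensional faces is $f_i$, so $f_{-1}=1$. A complex of dimension $m$
is a \emph{homology manifold} if the link of every nonempty face $\sigma$
has the homology of $S^{m-|\sigma|}$. It is a \emph{homology sphere} if
this also holds for $\sigma=\varnothing$. Every triangulated closed
manifold is a homology manifold. Connectedness is assumed only where it is
stated. For a homology $2k$-manifold, Poincar\'e duality gives
\begin{equation}\label{eqEuler}
(-1)^k(\chi-2)=\beta_k+2\sum_{j=0}^{k-1}(-1)^{k-j}\br_j,
\qquad
\beta-2=\beta_k+2\sum_{j=0}^{k-1}\br_j.
\end{equation}
For a $2k$-dimensional complex $G=h_{k+1}-h_k$, so the middle
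Dehn--Sommerville relation takes the following form.

\begin{stm}[Klee \cite{Kl}]\label{stmKlee}
If $M$ is a homology $2k$-manifold, then
$G(M)=(-1)^k\binom{2k+1}{k}(\chi(M)-2)$.
\end{stm}

Let $\Diamond_d$ be the boundary complex of the $d$-dimensional
cross-polytope. A complex is \emph{centrally symmetric} if it has a free
simplicial involution. Opposite vertices are then nonadjacent, so such a
complex with $2d$ vertices lies in $\Diamond_d$.

\subsection{Face rings}
The face ring $\ko[K]$ is the quotient of the polynomial ring in variables
$x_v$ of degree one, indexed by the vertices, by the monomials
$x_\sigma=\prod_{v\in\sigma}x_v$ with $\sigma\notin K$. Its Hilbert series
is $\sum_if_{i-1}t^i(1-t)^{-i}$. Therefore
\begin{equation}\label{eqGHilb}
G(K)=[t^{k+1}]\,(1-t)^n\Hilb(\ko[K];t).
\end{equation}

\begin{ex}\label{exCross}
The Hilbert series of $\ko[\Diamond_d]$ is
$\bigl(\frac{1+t}{1-t}\bigr)^d$. Put $u=t/(1-t)^2$. Then
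$1+4u=\bigl(\frac{1+t}{1-t}\bigr)^2$ and
$\frac{du}{u}=\frac{1+t}{1-t}\,\frac{dt}{t}$. Hence
\[
G(\Diamond_d)=\Res_{u=0}\frac{(1+4u)^{(d-1)/2}}{u^{k+2}}\,du
=4^{k+1}\binom{(d-1)/2}{k+1}.
\]
\end{ex}

A property holds for \emph{general} linear forms if it holds on a nonempty
Zariski open set of their coefficients.

\begin{stm}\label{stmLefschetz}
Let $S$ be a homology $(d-1)$-sphere, let $\theta_1,\dots,\theta_{d+1}$ be
general linear forms, and let $A=\ko[S]/(\theta_1,\dots,\theta_d)$.
\begin{enumerate}
\item The sequence $\theta_1,\dots,\theta_d$ is regular, and
$x_\sigma\neq0$ in $A$ for every $\sigma\in S$.
\item Multiplication by $\theta_{d+1}$ from $A_{i-1}$ to $A_i$ is
injective for $i\leqslant(d+1)/2$ and surjective for $i\geqslant(d+1)/2$.
\end{enumerate}
\end{stm}

Part (1) is classical \cite{St,Lee}; see also \cite[Lemma 2.3]{AH}. Part
(2) is the Lefschetz theorem of Adiprasito \cite{Ad} and
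Papadakis--Petrotou \cite{PP}. For homology spheres in characteristic two
see \cite{APP,KX}. It is proved there for algebraically independent
coefficients. This gives the form above, because maximal rank is an open
condition defined over $\Ft$.

\section{The cosheaf of exterior ideals}\label{secCosheaf}

\subsection{Definition}
Let $\Lambda=\bigoplus_q\Lambda^{(q)}$ be the exterior algebra of $\ko^n$.
It is commutative in our characteristic. Assign a vector
$\lambda_v=(\lambda_{v,1},\dots,\lambda_{v,n})\in\ko^n$ to each vertex $v$
of a complex $K$, and put
\[
\theta_i=\sum_v\lambda_{v,i}x_v,\qquad
B(K)=\ko[K]/(\theta_1,\dots,\theta_n).
\]
In this section we assume that the vectors $\lambda_v$, $v\in\sigma$, are
linearly independent for every $\sigma\in K$. This is true for general
$\lambda$ if $\dim K<n$.

\begin{con}[{\cite[\S6]{Ay}}]
For $\sigma\in K$ let
\[
\pi_\sigma=\prod_{v\in\sigma}\lambda_v,\quad
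\Pih(\sigma)=\pi_\sigma\Lambda,\quad
\I(\sigma)=(\lambda_v\mid v\in\sigma),\quad
\Q(\sigma)=\Lambda/\I(\sigma).
\]
Inclusions make $\Pih$ a graded cosheaf, and projections make $\Q$ a
graded sheaf. Unlike \cite{Ay}, we take $\Pih(\varnothing)=\Lambda$. The
groups
\[
C_p(K;\Pih^{(q)})=\bigoplus_{\dim\sigma=p}\Pih^{(q)}(\sigma)\,[\sigma],
\qquad p\geqslant-1,
\]
form a subcomplex of the augmented chain complex of $K$ with coefficients
in $\Lambda^{(q)}$. They vanish for $p\geqslant q$.
\end{con}

\subsection{Top homology}
The next lemma is the homological description of stresses, cf.~\cite{TW}.

\begin{lemma}\label{lemmaStress}
For $1\leqslant q\leqslant n$ the map
\[
B_q(K)^*\to H_{q-1}(K;\Pih^{(q)}),\qquad
f\mapsto z_f=\sum_{|\sigma|=q}f(x_\sigma)\,\pi_\sigma[\sigma],
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\{y^a\}$ be the basis of $\ko[K]_j^*$ dual to the monomials $x^a$.
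Consider the complex $N_j=\Lambda^{(q-j)}\otimes\ko[K]_j^*$,
$0\leqslant j\leqslant q$, with differential
\[
\dd(\omega\otimes y^a)=\sum_{v\colon a_v>0}\lambda_v\omega\otimes y^{a-e_v}.
\]
For $f\in N_q$ the coordinates of $\dd f$ are the functionals
$f(\theta_i\,\cdot\,)$. Thus $H_q(N)=B_q(K)^*$.

Define $\phi\colon N_j\to C_{j-1}(K;\Pih^{(q)})$ by
$\phi(\omega\otimes y^a)=\pi_\sigma\omega[\sigma]$ if $x^a=x_\sigma$, and
by zero if $x^a$ is not squarefree. It commutes with the differentials.
For squarefree $x^a$ this is immediate, and otherwise it follows from
$\lambda_v\pi_\sigma=0$ for $v\in\sigma$.

Filter both complexes by the size of the support. The associated graded
complex of $N$ is a direct sum over faces $\sigma$. The summand of
$\sigma$ is spanned by the $\omega\otimes y^a$ with support $\sigma$, and
its differential keeps only the terms with $a_v\geqslant2$. Extending
$\{\lambda_v\}_{v\in\sigma}$ to a basis, write
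$\Lambda=\Lambda'\otimes\bigotimes_{v\in\sigma}E_v$, where
$E_v=\ko[\lambda_v]/(\lambda_v^2)$. Summed over all degrees $q$, this
summand is the tensor product of $\Lambda'$ with the resolutions
\[
\cdots\xrightarrow{\ \lambda_v\ }E_v\xrightarrow{\ \lambda_v\ }E_v
\]
of $\ko$. Its only homology is therefore $\Lambda/\I(\sigma)$, located at
$x^a=x_\sigma$. Multiplication by $\pi_\sigma$ maps $\Lambda/\I(\sigma)$
isomorphically onto $\Pih(\sigma)$. So $\phi$ is a quasi-isomorphism on
the associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

\subsection{Comparison with constant coefficients}
By lemma \ref{lemmaStress}, the inclusion $\Pih\subset\Lambda$ defines a
map
\[
\alpha_q\colon B_q(K)^*\to\Hr_{q-1}(K)\otimes\Lambda^{(q)},\qquad
f\mapsto[z_f].
\]

\begin{lemma}\label{lemmaSocle}
The space $B_q(K)$ contains a subspace of dimension $\rk\alpha_q$ which is
annihilated by all the variables.
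\end{lemma}

\begin{proof}
Take $g\in B_{q+1}(K)^*$ and a vertex $w$, and let $f=g(x_w\,\cdot\,)$.
The cycle $z_f$ is supported on the closed star of $w$. This star is a
cone, so $f\in\Ker\alpha_q$. Now let $u$ belong to
$(\Ker\alpha_q)^\perp\subset B_q(K)$, a subspace of dimension
$\rk\alpha_q$. Then $g(x_wu)=0$ for all $g$ and $w$, so $x_wu=0$.
\end{proof}

\section{Main results}\label{secMain}

\subsection{The weighted inequality}
All the topology that we need is contained in the next statement. Its
proof is given in section \ref{secDuality}.

\begin{lemma}[Key lemma]\label{lemmaKey}
Let $M$ be a homology $2k$-manifold and let $\lambda$ be general. Then
$\alpha_q$ is surjective for $1\leqslant q\leqslant k$, and
$\dim B_{k+1}(M)\geqslant\binom{2k+1}{k}\beta_k(M)$.
\end{lemma}

For $d\geqslant 2k+2$ and $0\leqslant j\leqslant k-1$ define the positive
weights
\begin{equation}\label{eqWeights}
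w_j=\binom{d-k-1}{k-j}\bigg/\binom{2k+1-j}{k-j},\qquad
w_j^{\Diamond}=\binom{d-j-1}{k-j}\bigg/\binom{2k+1-j}{k-j}.
\end{equation}

\begin{thm}\label{thmWeighted}
Let a homology $2k$-manifold $M$ be a subcomplex of a homology
$(d-1)$-sphere $S$, where $d\geqslant 2k+2$. Then
\begin{equation}\label{eqWeighted}
\binom{2k+1}{k}\Bigl(\beta_k(M)+2\sum_{j=0}^{k-1}w_j\br_j(M)\Bigr)
\leqslant G(S).
\end{equation}
If $S=\Diamond_d$, the same holds with $w_j^\Diamond$ in place of $w_j$.
Moreover, for any $S$, the equality $\binom{2k+1}{k}\beta_k(M)=G(S)$
implies that $M$ is $k$-Hamiltonian in $S$.
\end{thm}

Note that $M$ need not contain all vertices of $S$.

\subsection{The two conjectures}

\begin{thm}\label{thmSparla}
Let $M\subset\Diamond_d$ be a homology $2k$-manifold, for example a
centrally symmetric triangulated closed manifold with $2d$ vertices. Then
\[
(-1)^k\binom{2k+1}{k}(\chi(M)-2)\leqslant\binom{2k+1}{k}(\beta(M)-2)
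\leqslant 4^{k+1}\binom{(d-1)/2}{k+1}.
\]
If $d\neq 2k+2$, the two outer terms are equal if and only if $M$ is
$k$-Hamiltonian in $\Diamond_d$.
\end{thm}

\begin{thm}\label{thmKuhnelTrue}
In the setting of Theorem \ref{thmWeighted} let $M$ be connected.
\begin{enumerate}
\item If $d\geqslant 3k+1$, then
$\binom{2k+1}{k}(\beta(M)-2)\leqslant G(S)$.
\item If $k\leqslant2$ or $d\geqslant 3k+2$, then
$(-1)^k\binom{2k+1}{k}(\chi(M)-2)\leqslant G(S)$, with equality if and
only if $M$ is $k$-Hamiltonian in $S$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmKuhnelFalse}
Let $k\geqslant3$. Suppose that $d=2k+2$, or that
\[
2k+2\leqslant d\leqslant 3k+2-3\log_2(k+1).
\]
Then there exist a simplicial $d$-polytope $P$ and a closed connected
combinatorial $2k$-manifold $M\subset\dd P$, containing all vertices of
$P$, which violate \eqref{eqKuhnel}. One can take $M$ homeomorphic to
$S^1\times S^{2k-1}$ for odd $k$, and to $S^2\times S^{2k-2}$ for even $k$.
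\end{thm}

\begin{proof}[Proof of Theorems \ref{thmSparla} and \ref{thmKuhnelTrue},
assuming Theorem \ref{thmWeighted}]
In Theorem \ref{thmSparla} necessarily $d\geqslant 2k+1$. If $d=2k+1$,
then $M=\Diamond_d$ and all three terms vanish. So let $d\geqslant 2k+2$.

By \eqref{eqWeights} we have $w_j^\Diamond\geqslant1$, strictly if
$d\geqslant 2k+3$. Similarly $w_j\geqslant1$ if $d+j\geqslant 3k+2$,
strictly if $d+j\geqslant 3k+3$. For connected $M$ the term with $j=0$ is
absent. Together with \eqref{eqEuler} and example \ref{exCross}, this
gives the inequalities of Theorem \ref{thmSparla} and part (1) of Theorem
\ref{thmKuhnelTrue}.

Now consider Theorem \ref{thmSparla} with $d\geqslant2k+3$, or Theorem
\ref{thmKuhnelTrue}(2). For every $j<k$ with $\br_j(M)\neq0$, the
corresponding weight is strictly greater than $(-1)^{k-j}$. (If
$k\leqslant2$ and $M$ is connected, the only possibility is $k=2$, $j=1$,
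and the sign is negative.) Compare \eqref{eqEuler} with
\eqref{eqWeighted}. The bound on the Euler characteristic follows, and
equality forces $\br_j(M)=0$ for all $j<k$. In that case
$\binom{2k+1}{k}\beta_k(M)=G(S)$, so $M$ is $k$-Hamiltonian.

Conversely, if $M$ is $k$-Hamiltonian, then $G(M)=G(S)$ by \eqref{eqG},
and equality holds by statement \ref{stmKlee}.
\end{proof}

\section{Duality and the Key lemma}\label{secDuality}

\subsection{An exact sequence}
In this section $M$ is a homology manifold of dimension $2k=n-2$, and
$\lambda$ is general. The following argument adapts the duality theorem of
\cite[\S6]{Ay}.

\begin{prop}\label{propDuality}
For $1\leqslant q\leqslant n-2$ there is an exact sequence
\[
B_q(M)^*\xrightarrow{\ \alpha_q\ }\Hr_{q-1}(M)\otimes\Lambda^{(q)}
\longrightarrow B_{n-q}(M).
\]
\end{prop}

\begin{proof}
Consider the bicomplex
\[
T=\bigoplus_{\tau\subseteq\sigma\in M}\Q^{(q)}(\tau)\,[\sigma,\tau],
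\qquad \deg[\sigma,\tau]=\dim\sigma-|\tau|.
\]
Its differentials are
\[
\dd(\omega[\sigma,\tau])=\sum_{v\in\sigma\setminus\tau}
\omega[\sigma\setminus v,\tau],\qquad
\delta(\omega[\sigma,\tau])=\sum_{v\in\sigma\setminus\tau}
\bar\omega[\sigma,\tau\cup v],
\]
where $\bar\omega$ is the image of $\omega$ in $\Q(\tau\cup v)$. They
commute and square to zero. We give $T$ the total differential
$\dd+\delta$.

First fix $\sigma$ and compute the homology of $\delta$. Extend
$\{\lambda_v\}_{v\in\sigma}$ to a basis of $\ko^n$, indexed by a set
containing $\sigma$. The complex splits according to the basis monomials
$e_A$ of $\Lambda^{(q)}$, and $e_A$ survives in $\Q(\tau)$ exactly when
$\tau\subseteq\sigma\setminus A$. So the summand of $e_A$ is the augmented
cochain complex of the simplex on $\sigma\setminus A$. It is acyclic
unless $\sigma\subseteq A$, in which case it has a single term, at
$\tau=\varnothing$. The monomials with $\sigma\subseteq A$ span
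$\Pih^{(q)}(\sigma)$. Hence the inclusion
\[
C_*(M;\Pih^{(q)})\to T,\qquad
\omega[\sigma]\mapsto\omega[\sigma,\varnothing],
\]
is a quasi-isomorphism.

The terms with $\tau\neq\varnothing$ form a subcomplex $T'$. The quotient
$T/T'$ is the augmented chain complex of $M$ with coefficients in
$\Lambda^{(q)}$. By lemma \ref{lemmaStress}, the long exact sequence of
the pair $(T,T')$ contains
\[
B_q(M)^*\xrightarrow{\ \alpha_q\ }\Hr_{q-1}(M)\otimes\Lambda^{(q)}
\longrightarrow H_{q-2}(T').
\]

It remains to identify the last group. Fix $\tau\neq\varnothing$ and
compute the homology of $\dd$. Up to a shift, this is the reduced homology
of $\lk\tau$ with coefficients in $\Q^{(q)}(\tau)$. It is concentrated at
$\dim\sigma=n-2$, where it consists of the cycles
$\omega\sum_\sigma[\sigma,\tau]$, the sum being over all facets containing
$\tau$. On these cycles $\delta$ acts as the coboundary of the sheaf $\Q$.
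So $T'$ is quasi-isomorphic to the cochain complex
$\bigoplus_{\tau\neq\varnothing}\Q^{(q)}(\tau)$, with $\tau$ placed in
degree $n-2-|\tau|$. Degree $q-2$ corresponds to $|\tau|=n-q\geqslant2$,
so the absence of the empty face does not affect this degree.

The product $\Lambda^{(q)}\times\Lambda^{(n-q)}\to\Lambda^{(n)}\cong\ko$
identifies $\Q^{(q)}(\tau)$ with the dual of $\Pih^{(n-q)}(\tau)$. Under
this identification projections are dual to inclusions. Therefore
\[
H_{q-2}(T')\cong H_{n-q-1}(M;\Pih^{(n-q)})^*\cong B_{n-q}(M),
\]
again by lemma \ref{lemmaStress}.
\end{proof}

\subsection{Proof of the Key lemma}

\begin{lemma}\label{lemmaVanish}
$B_j(M)=0$ for $j\geqslant k+2$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. Multiplication by $x_v$ on $B(M)$ factors through the
ring $\ko[\lk v][x_v]/(\theta_1,\dots,\theta_n)$ of the closed star. Use
$\theta_n$ to eliminate $x_v$. The ring becomes the quotient of
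$\ko[\lk v]$ by the $2k+1$ forms
$\theta_i-(\lambda_{v,i}/\lambda_{v,n})\theta_n$, $i<n$. Every tuple of
forms on the link arises in this way, so they are general when $\lambda$
is. The link is a homology $(2k-1)$-sphere. By statement
\ref{stmLefschetz}(2), the quotient vanishes in degrees at least $k+1$.
Thus $x_vB_{j-1}(M)=0$ for every $v$, and $B_j(M)=0$.
\end{proof}

If $1\leqslant q\leqslant k$, then $n-q\geqslant k+2$. By proposition
\ref{propDuality} and lemma \ref{lemmaVanish}, $\alpha_q$ is surjective.
For $q=k+1$ both outer terms of the exact sequence have dimension
$\dim B_{k+1}(M)$, so
\[
2\dim B_{k+1}(M)\geqslant\binom{2k+2}{k+1}\beta_k(M)
=2\binom{2k+1}{k}\beta_k(M).
\]
This proves lemma \ref{lemmaKey}.

\section{Growth of ideals in the ambient sphere}\label{secGrowth}

In this section $S$ is a homology $(d-1)$-sphere, $d\geqslant n$, and
$B=B(S)$ for general $\lambda$. Statement \ref{stmLefschetz}(1) and
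\eqref{eqGHilb} give
\begin{equation}\label{eqDimB}
\dim B_{k+1}=G(S).
\end{equation}

\subsection{Arbitrary spheres}

\begin{lemma}\label{lemmaGrowthGeneral}
For $1\leqslant q\leqslant k$ and every subspace $X\subseteq B_q$,
\[
\dim B_1X\geqslant\frac{d-2k-1+q}{q+1}\dim X.
\]
\end{lemma}

\begin{proof}
Let $r=d+1-n\geqslant1$. Choose $\theta_{n+1},\dots,\theta_{d+1}$ so that
statement \ref{stmLefschetz} holds, and let $R=\ko[y_1,\dots,y_r]$ act on
$B$ by $y_i\mapsto\theta_{n+i}$. Lifting a homogeneous basis of
$B/(y_1,\dots,y_r)B$ gives a surjection $F\to B$ from a graded free
$R$-module. By statement \ref{stmLefschetz}, the Hilbert series of
$B/(y_1,\dots,y_r)B$ agrees with $(1-t)^r\Hilb(B;t)$ in degrees at most
$k+1\leqslant d/2$. Hence $F\to B$ is an isomorphism in these degrees, and
it suffices to estimate $\dim R_1X$ in $F$.

Fix a monomial order on $F$. The space $X$ has exactly $\dim X$ leading
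monomials, and their products with the $y_i$ are leading monomials of
$R_1X$. We count these separately for each free generator.

Let $\mathcal U$ be a set of monomials of $R$ of degree $s\leqslant q$,
and let $\mathcal U^+$ be the set of their multiples of degree $s+1$. Give
the pair $(y^a,y_iy^a)$ the weight $a_i+1$. The pairs starting at a given
monomial have total weight $s+r$. The pairs ending at a given monomial
have total weight $s+1$. Therefore
\[
|\mathcal U^+|\geqslant\frac{s+r}{s+1}|\mathcal U|
\geqslant\frac{q+r}{q+1}|\mathcal U|.
\]
Summing over the generators finishes the proof.
\end{proof}

\subsection{The cross-polytope}

\begin{lemma}\label{lemmaGrowthCross}
Let $S=\Diamond_d$. For $1\leqslant q\leqslant k$ and every subspace
$X\subseteq B_q$,
\[
\dim B_1X\geqslant\frac{d-q}{q+1}\dim X.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the open set of those $\lambda$ for which
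$\theta_1,\dots,\theta_n$ is a regular sequence. Over $\Omega$ the spaces
$B_q$ form vector bundles. For fixed $q$ and $\dim X$, the pairs
$(\lambda,X)$ which violate the inequality form a closed subset of a
Grassmann bundle. Its image in $\Omega$ is closed, since the projection is
proper. So it is enough to find one point of $\Omega$ at which the
inequality holds for all $q$ and $X$.

Let $x_i,x_i'$ correspond to opposite vertices, and put $y_i=x_i+x_i'$.
Then
\[
\ko[\Diamond_d]=\ko[x_1,\dots,x_d,y_1,\dots,y_d]/(x_i^2+x_iy_i\mid
1\leqslant i\leqslant d).
\]
This ring is free over $\ko[y_1,\dots,y_d]$, so the choice $\theta_i=y_i$,
$i\leqslant n$, is a point of $\Omega$. Take a lexicographic order in
which the $x$'s precede the $y$'s. The relations of $B$ form a Gr\"obner
basis with leading terms $x_i^2$. The standard monomials are $x_Ay^a$,
where $A\subseteq\{1,\dots,d\}$ and $y^a$ is a monomial in
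$y_{n+1},\dots,y_d$.

If $u\in X$ has leading standard monomial $x_Ay^a$ and $i\notin A$, then
$x_iu$ has leading standard monomial $x_{A\cup i}y^a$. Fix $y^a$. The sets
$A$ which occur with it have a common size $s\leqslant q$. Each of them
lies in $d-s$ sets of size $s+1$, and each set of size $s+1$ contains
$s+1$ sets of size $s$. Since
$\frac{d-s}{s+1}\geqslant\frac{d-q}{q+1}$, the inequality follows by
summing over $y^a$.
\end{proof}

\subsection{Proof of Theorem \ref{thmWeighted}}
Choose $\lambda$ general for both $S$ and $M$. Let $\varepsilon_q$ be the
growth factor from lemma \ref{lemmaGrowthGeneral}, or from lemma
\ref{lemmaGrowthCross} in the case of the cross-polytope. Let $J$ be the
kernel of the restriction $B\to B(M)$, which is surjective.

Take $1\leqslant q\leqslant k$. By lemmas \ref{lemmaSocle} and
\ref{lemmaKey}, $B_q(M)$ contains a subspace of dimension
$\binom nq\br_{q-1}(M)$ annihilated by all variables. Its preimage
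$X\subseteq B_q$ satisfies $B_1X\subseteq J_{q+1}$. Hence
\[
\dim J_{q+1}\geqslant
\varepsilon_q\Bigl(\dim J_q+\binom nq\br_{q-1}(M)\Bigr).
\]
Iterating this and using \eqref{eqDimB}, we obtain
\begin{equation}\label{eqIterated}
G(S)\geqslant\dim B_{k+1}(M)+\sum_{j=0}^{k-1}
\varepsilon_{j+1}\cdots\varepsilon_k\binom n{j+1}\br_j(M).
\end{equation}
We have $\binom n{j+1}\prod_{q=j+1}^k\frac{n-q}{q+1}=\binom n{k+1}
=2\binom{2k+1}k$. So the coefficient of $\br_j(M)$ in \eqref{eqIterated}
equals $2\binom{2k+1}{k}$ times
\[
\prod_{q=j+1}^k\frac{d-2k-1+q}{2k+2-q}=w_j,\qquad\text{respectively}\qquad
\prod_{q=j+1}^k\frac{d-q}{2k+2-q}=w_j^\Diamond.
\]
The bound on $\dim B_{k+1}(M)$ from the Key lemma now gives
\eqref{eqWeighted} in both versions.

Finally, suppose that $\binom{2k+1}{k}\beta_k(M)=G(S)$. By the Key lemma
and \eqref{eqDimB}, the surjection $B_{k+1}\to B_{k+1}(M)$ is an
isomorphism. Let $\sigma$ be a $k$-face of $S$. Then $x_\sigma\neq0$ in
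$B$ by statement \ref{stmLefschetz}(1). So $x_\sigma\neq0$ in $B(M)$, and
$\sigma\in M$. Theorem \ref{thmWeighted} is proved.

\section{Examples and calculations}\label{secExamples}

\subsection{Products of simplices}
Let $2\leqslant a\leqslant k+1$, $b=n-a$, $c\geqslant0$ and $d=n+c$.

\begin{con}
Let $Q$ be the $c$-fold pyramid over $\Delta^a\times\Delta^b$, realized as
\[
Q=\Bigl\{(x,y,z)\in\Ro_{\geqslant0}^{a+1}\times\Ro_{\geqslant0}^{b+1}
\times\Ro_{\geqslant0}^{c}\ \Bigm|\ \sum x_i=\sum y_j=1-\sum z_l\Bigr\}.
\]
It has dimension $d$. Pull its vertices one after another
\cite[\S5.2]{Gr}. The result is a simplicial $d$-polytope $P$ whose
boundary complex is isomorphic to a triangulation of $\dd Q$ without new
vertices. Every proper face of $Q$ is a subcomplex of this triangulation.

In particular, $\dd\Delta^a\times\dd\Delta^b$ is triangulated by a
subcomplex $M_0\subset\dd P$. It is a combinatorial $2k$-manifold
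homeomorphic to $S^{a-1}\times S^{b-1}$. It contains all vertices of $P$
except the apexes $p_1,\dots,p_c$.

A triangulation of a pyramid without new vertices is a cone over a
triangulation of the base. Hence $p_l*\sigma\in\dd P$ for every
$\sigma\in M_0$. Assume $c\leqslant k$, so that $M_0$ has distinct facets
$\sigma_1,\dots,\sigma_c$. Replace each $\sigma_l$ by $p_l*\dd\sigma_l$.
This gives a stellar subdivision $M\subset\dd P$ of $M_0$ which contains
all vertices of $P$.
\end{con}

\begin{lemma}\label{lemmaGProduct}
For this polytope
\[
G(\dd P)=\sum_{i=0}^a\binom ai\binom bi\binom{c+k+1-i}{c}
\leqslant\binom na\binom{c+k+1}{c},
\]
with equality if $c=0$.
\end{lemma}

\begin{proof}
The vertices of $Q$ are the columns of a totally unimodular matrix, namely
the direct sum of the incidence matrix of a bipartite graph and an
identity matrix. So every integer point of $s\cdot\dd Q$ is, in a unique
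way, a sum of $s$ vertices (with repetitions) which span a face of the
triangulation. Thus $\dim\ko[\dd P]_s$ is the number of such points.

For $1\leqslant s\leqslant k+1\leqslant b$, every integer point of $sQ$
has some $y_j=0$, and so lies on the boundary. Consequently, in degrees at
most $k+1$ the Hilbert series of $\ko[\dd P]$ agrees with
\[
\frac1{(1-t)^c}\sum_{s\geqslant0}\binom{s+a}{a}\binom{s+b}{b}t^s
=\frac{\sum_i\binom ai\binom bit^i}{(1-t)^{n+c+1}}.
\]
Now apply \eqref{eqGHilb} and the identity
$\sum_i\binom ai\binom bi=\binom na$.
\end{proof}

\subsection{Proof of Theorem \ref{thmKuhnelFalse}}
Take $a=2$ for odd $k$ and $a=3$ for even $k$. Then $\chi(M)$ is $0$ or
$4$ respectively. In both cases the left side of \eqref{eqKuhnel} equals
$2\binom{2k+1}{k}=\binom{2k+2}{k+1}$. Since $k\geqslant3$, we have
$a<k+1$.

If $c=0$, then $G(\dd P)=\binom{2k+2}{a}<\binom{2k+2}{k+1}$, as required.
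Now let $0\leqslant c\leqslant k-3\log_2(k+1)$. Then
\[
\binom{2k+2}{k+1}\bigg/\binom{c+k+1}{c}=\prod_{j=c+1}^{k+1}\frac{j+k+1}{j}
\geqslant2^{k+1-c}\geqslant2(k+1)^3>\binom n3\geqslant\binom na.
\]
By lemma \ref{lemmaGProduct}, again $G(\dd P)<\binom{2k+2}{k+1}$. This
proves the theorem.

\begin{ex}
For $k=3$ we pull the $21$ vertices of $\Delta^2\times\Delta^6$. The
resulting $8$-polytope has $h$-vector $(1,13,28,28,28,28,28,13,1)$ and
contains $S^1\times S^5$. Inequality \eqref{eqKuhnel} would read
$70\leqslant28$.
\end{ex}

\subsection{Sharpness of the weights}
Let $c=0$ and $2\leqslant a\leqslant k$. The only nonzero reduced Betti
number of $M$ in degrees at most $k$ is $\br_{a-1}=1$, and
\[
2\binom{2k+1}{k}w_{a-1}=\binom na=G(\dd P).
\]
So \eqref{eqWeighted} is an equality. For $d=2k+2$ none of
$w_1,\dots,w_{k-1}$ can be increased.

Klee and Novik \cite{KN} found centrally symmetric subcomplexes of
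$\Diamond_{2k+2}$ homeomorphic to $S^j\times S^{2k-j}$. They have
$\beta=4$, so they attain the bound on the total Betti number in Theorem
\ref{thmSparla}. Those with $j<k$ and $j\equiv k\pmod2$ give equality in
\eqref{eqSparla} without being $k$-Hamiltonian. This is why $d=2k+2$ is
excluded from the last assertion of that theorem.

\section{Concluding remarks}\label{secConclusion}

\begin{enumerate}
\item We have not found the exact dimension from which \eqref{eqKuhnel}
holds for all polytopes. For $k\geqslant 3$, Theorems \ref{thmKuhnelTrue}
and \ref{thmKuhnelFalse} leave the values $d>2k+2$ with
$3k+2-3\log_2(k+1)<d\leqslant3k$. The first such case is $k=3$, $d=9$.

\item The bound $\binom{2k+1}{k}\beta_k(M)\leqslant G(S)$ holds for all
$d\geqslant2k+2$. It follows from proposition \ref{propDuality} and
\eqref{eqDimB}, without the Lefschetz theorem. In particular, K\"uhnel's
inequality can fail only because of homology below the middle dimension.

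\item The proof of the total Betti number bound in Theorem \ref{thmSparla}
works for any ambient sphere whose growth factors are at least
$(2k+2-q)/(q+1)$. We do not know whether all balanced spheres, or all flag
spheres, have this property.
\end{enumerate}

\end{document}
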